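\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{exmp}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\OX}{\mathcal O_X}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathbf r}
\newcommand{\sss}{\mathbf s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\begin{document}

\title[HRR on symplectic orbifolds]{Hirzebruch-Riemann-Roch formulae on
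symplectic orbifolds and their Gegenbauer expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Britze and Nieper~\cite{BN} expressed the Euler characteristic of a line
  bundle $L$ on an irreducible symplectic K\"ahler manifold of dimension $2n$
  by Chern numbers and Chebyshev polynomials. The variable is the
  characteristic value $\lambda(L)$, a multiple of the Beauville-Bogomolov
  form. Jiang~\cite{Jiang} showed that the resulting polynomial has positive
  coefficients. We prove such a formula, twisted sectors included, for every
  orbifold line bundle on a non-flat primitive symplectic orbifold. We also
  show that the polynomial attached to each sector is a non-negative
  combination of the Gegenbauer polynomials
  $C_k^{(b_2/2)}(1+\lambda(L)/2)$ (theorem~\ref{thm:main}).

  The second statement is stronger than what was known for manifolds. Jiang's
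  expansion is the one with parameter $1$ in place of $b_2/2$, and the
  inequality of Beckmann-Song~\cite{BS} and Sawon~\cite{Sawon} gives the sign
  of one coefficient. The parameter $b_2/2$ cannot be raised. Jiang's bound
  $\int_X\sqrt{\td(X)}<1$ improves to a bound of order $n^{1-b_2/2}$, which
  is attained by both of O'Grady's manifolds.

  Finally, we obtain a sharp inequality for Lagrangian projective spaces in a
  manifold of arbitrary deformation type. Equality forces the
  Riemann-Roch formula to be binomial, as it is for Hilbert schemes and
  generalized Kummer varieties. We do not prove the conjecture that it is
  always binomial, and we do not treat non-quotient singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Some linear algebra}

Let $H$ be a real vector space of dimension $b\ge3$ with a symmetric form
$(\cdot,\cdot)$ of signature $(3,b-3)$. We write $\lambda(a)=(a,a)$.

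\begin{defn}
  Let $\tilde H=\R\rr\oplus H\oplus\R\sss$, where $\rr$ and $\sss$ are
  isotropic, orthogonal to $H$, and $(\rr,\sss)=-1$. For $a\in H$ define
  $e_a,\Lambda_a,h\in\so(\tilde H)$ by the following rules, in which $c\in H$:
  \begin{align*}
    e_a\rr&=a, & e_ac&=(a,c)\sss, & e_a\sss&=0,\\
    \Lambda_a\rr&=0, & \Lambda_ac&=2(a,c)\rr, & \Lambda_a\sss&=2a,\\
    h\rr&=-2\rr, & hc&=0, & h\sss&=2\sss.
  \end{align*}
  We set $v=\rr+\frac12\sss$, so that $(v,v)=-1$.
\end{defn}

If $\lambda(a)\ne0$, then $(e_a,h,\Lambda_a/\lambda(a))$ is an
$\mathfrak{sl}_2$-triple. The operators $e_a-\Lambda_a$ kill $v$ and span
$H\wedge(\rr-\frac12\sss)$, so they generate $\so(v^\perp)$. Let $\Gamma$ be
the complex spin group of $\tilde H$. It acts on every finite-dimensional
complex $\so(\tilde H)$-module. For $a\in H$ and $\mu\in\C^*$ one computes
\begin{equation}\label{equ:cos}
  -(v,\exp(e_a)v)=1+\tfrac12\lambda(a),\qquad
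  -(v,\mu^{-h}v)=\tfrac12(\mu^2+\mu^{-2}).
\end{equation}

The first lemma is the argument of Looijenga-Lunts~\cite{LL} and
Verbitsky~\cite{Ver96}, in the form we need.

\begin{lem}\label{lem:extend}
  Let $M$ be a finite-dimensional complex vector space with operators $h$ and
  $e_a$, depending linearly on $a\in H$. Suppose that for all $\Pi$ in a
  non-empty open set of positive three-dimensional subspaces of $H$, the
  operators $h$ and $e_a$, $a\in\Pi$, extend to a representation of
  $\so(\tilde\Pi)$. Then all these representations are restrictions of one
  representation of $\so(\tilde H)$.
\end{lem}

\begin{proof}
  An operator $f_a$ completing $(e_a,h)$ to an $\mathfrak{sl}_2$-triple is the
  unique solution of a system of linear equations. So
  $\Lambda_a:=\lambda(a)f_a$ is a rational function of $a$. It is additive on
  an open set of pairs, hence linear. Put
  $m(a,c)=[e_a,\Lambda_c]-(a,c)h$. In $\so(\tilde H)$ this identifies
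  $\bigwedge^2H$ with $\so(H)$. Consider the antisymmetry of $m$ and the
  formulae for $[h,e_a]$, $[h,\Lambda_a]$, $[e_a,e_c]$,
  $[\Lambda_a,\Lambda_c]$, $[m(a,c),e_d]$ and $[m(a,c),\Lambda_d]$. They are
  multilinear in at most three vectors and hold on $M$ for an open set of
  triples. Therefore they always hold. The remaining brackets follow from the
  Jacobi identity.
\end{proof}

\begin{defn}
  Let $G_k=C_k^{(b/2)}/C_k^{(b/2)}(1)$ be the Gegenbauer polynomial of degree
  $k$ with parameter $b/2$, normalized by $G_k(1)=1$.
\end{defn}

The $G_k$ are orthogonal on $[-1,1]$ for the weight $(1-x^2)^{(b-1)/2}$, and
$|G_k|\le1$ there. The polynomial $G_k$ has the parity of $k$ and has $k$ zeros
in $(-1,1)$. Writing $(y)_k=y(y+1)\cdots(y+k-1)$, we have
\begin{equation}\label{equ:gegenbauer}
  G_k(x)=2^k\frac{(b/2)_k}{(b)_k}
  \left(x^k-\frac{k(k-1)}{2(2k+b-2)}x^{k-2}+\cdots\right),
\end{equation}
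see~\cite[\S4.7]{Szego}.

We recall the theory of zonal harmonics. Let $V_k\subset\Sym^k\tilde H$ be the
module of harmonic tensors, and let $z_k(y)\in V_k$ be the harmonic part of
$y^k$. The $V_k\otimes\C$ are exactly the irreducible modules which contain a
non-zero $\so(v^\perp)$-invariant vector. That vector is $z_k(v)$, up to a
scalar. Moreover, $(z_k(v),z_k(v))\neq 0$ and
\begin{equation}\label{equ:zonal}
  (z_k(v),\gamma z_k(v))=(z_k(v),z_k(v))\,G_k(-(v,\gamma v))
  \qquad(\gamma\in\Gamma).
\end{equation}

\begin{defn}
  A \emph{polarized module} is a finite-dimensional complex
  $\so(\tilde H)$-module $M$ with an invariant Hermitian form $B$, linear in
  the second variable, such that the following holds for some $\omega\in H$
  with $\lambda(\omega)>0$. If $\xi\ne0$ has $h$-weight $-2k$ and is killed by
  $\so(H)$ and by all $\Lambda_a$, then $B(\xi,e_\omega^{2k}\xi)>0$.
\end{defn}

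For $p\in M$ let $p_k$ be its $V_k$-isotypic component. The next proposition
is a variant of the easy half of Schoenberg's description of positive definite
functions on spheres~\cite{Schoenberg}.

\begin{prop}\label{prop:spherical}
  Let $M$ be a polarized module and $I\subset M$ the space of
  $\so(v^\perp)$-invariants. Then $B$ is positive definite on $I$. For
  $p,p'\in I$ and $\gamma\in\Gamma$,
  \begin{equation}\label{equ:spherical}
    B(p,\gamma p')=\sum_kB(p_k,p'_k)\,G_k(-(v,\gamma v)).
  \end{equation}
\end{prop}

\begin{proof}
  We have $p=\sum p_k$ and $p_k=j_k(z_k(v))$ for module maps
  $j_k\colon V_k\to M$, and likewise for $p'$. The form $B(j_ky,j'_ly')$ on
  $V_k\times V_l$ is invariant. By Schur's lemma it vanishes for $k\ne l$ and
  is a multiple of $(y,y')$ for $k=l$. Now \eqref{equ:spherical} follows from
  \eqref{equ:zonal}.

  It remains to show $B(p_k,p_k)>0$ if $p_k\ne0$. The weight $-2k$ space of
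  $V_k$ is spanned by $\rr^k$, which is killed by $\so(H)$ and all
  $\Lambda_a$. The vector $z_k(v)$ has a non-zero component in it, because
  $(z_k(v),\sss^k)=(v,\sss)^k\ne0$. Let $\xi\ne0$ be the corresponding
  component of $p_k$. By \eqref{equ:cos} and \eqref{equ:spherical},
  \[
    B(p_k,\exp(se_\omega)p_k)=B(p_k,p_k)\,G_k(1+s^2\lambda(\omega)/2).
  \]
  The coefficient of $s^{2k}$ on the left is
  $B(\xi,e_\omega^{2k}\xi)/(2k)!>0$. On the right it is a positive multiple of
  $B(p_k,p_k)$.
\end{proof}

\section{Twisted wheels}

\subsection{The element $\Omega_g$}

The formula of Britze and Nieper rests on the fact that the wheeling element
$\Omega$ is an eigenvector of the operator which glues two legs. They prove
this by attaching polynomials in three variables to theta graphs. We need a
version twisted by an automorphism, and prove it by the same device. The
addition theorem for $\coth$ enters in the same way as in the work of Alekseev
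and Meinrenken on the dynamical Yang-Baxter equation~\cite{AM}.

\begin{defn}
  For a root of unity $\zeta=e^{i\vartheta}$ define
  $f_\zeta(z)=\sum_{k\ge1}b_{\zeta,k}z^k$ by
  \[
    f_1(z)=\frac12\ln\frac{\sinh(z/2)}{z/2},\qquad
    f_\zeta(z)=\frac12\ln\frac{\sinh((z+i\vartheta)/2)}{\sinh(i\vartheta/2)}
    \quad(\zeta\ne1).
  \]
\end{defn}

The $b_{1,k}$ are the modified Bernoulli numbers. In general,
\begin{equation}\label{equ:conj}
  \overline{b_{\zeta,k}}=b_{\bar\zeta,k}=(-1)^kb_{\zeta,k}.
\end{equation}

Let $\g$ be a finite-dimensional complex Lie algebra with an invariant
non-degenerate symmetric form. Let $g$ be an isometric automorphism of finite
order, with eigenspaces $\g_\zeta$, and put $\h=\g_1$. Choose a basis $(y_i)$
of eigenvectors, with dual basis $(y^i)$. Let $\Delta$ be the Laplacian of
$\h$, and set
\[
  C(y,y',y'')=([y,y'],y''),\qquad
  \Theta=\sum_{i,j,k}C(y_i,y_j,y_k)\,C(y^i,y^j,y^k).
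\]
The constant $\Theta$ does not depend on $g$.

\begin{defn}
  We define formal functions of $x\in\h$ by
  \[
    W=\sum_\zeta\tr_{\g_\zeta}f_\zeta(\ad_x),\qquad\Omega_g=\exp W.
  \]
\end{defn}

\subsection{$\Omega_g$ as an eigenvector of the Laplacian}

\begin{thm}\label{thm:omega}
  We have $\Delta\Omega_g=-\frac1{24}\Theta\,\Omega_g$.
\end{thm}

\begin{proof}
  Write $A=\ad_x$. Let $p$ be a family of power series in $z_1,z_2,z_3$,
  indexed by the triples with $\zeta_1\zeta_2\zeta_3=1$. It acts on
  $\g_{\zeta_1}\otimes\g_{\zeta_2}\otimes\g_{\zeta_3}$, with $z_\nu$ acting as
  $A$ on the $\nu$-th factor. The form $C$ vanishes on all other triple
  products of eigenspaces, so we may define
  \[
    \Theta[p]=\sum_{i,j,k}C\bigl(p\cdot(y_i\otimes y_j\otimes y_k)\bigr)
    \,C(y^i,y^j,y^k).
  \]
  As $C$ is alternating, $\Theta[p]$ is unchanged when the pairs
  $(\zeta_\nu,z_\nu)$ are permuted. By the Jacobi identity it depends only on
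  $p$ modulo $z_1+z_2+z_3$.

  Put $\psi_\zeta=2f_\zeta'$ and $\Psi=\bigoplus\psi_\zeta(A)|_{\g_\zeta}$. By
  \eqref{equ:conj} we have $\psi_{\bar\zeta}(-z)=-\psi_\zeta(z)$, so $\Psi$ is
  skew-adjoint. Write $\Psi_\nu$ for $\psi_{\zeta_\nu}(z_\nu)$. Let
  $\delta_\nu$ be $1$ if $\zeta_\nu=1$, and $0$ otherwise. For $y\in\h$,
  \[
    \partial_yW=\tfrac12\tr(\Psi\ad_y)=\tfrac12(y,Y),\qquad
    Y=\sum_j[\Psi y_j,y^j]\in\h.
  \]

  We first compute $(Y,Y)$. The Jacobi identity gives
  \[
    (Y,Y)=-\sum_{j,k}([y^j,\Psi y_k],[\Psi y_j,y^k])
    -\sum_{j,k}([\Psi y_k,\Psi y_j],[y^j,y^k]).
  \]
  Since $\sum\Psi y_j\otimes y^j=-\sum y^j\otimes\Psi y_j$, each of the two
  terms, taken with its sign, equals
  $\sum([\Psi y_j,\Psi y_k],[y^j,y^k])=\Theta[\Psi_2\Psi_3]$. Thus
  \begin{equation}\label{equ:grad}
    (\nabla W,\nabla W)=\tfrac12\Theta[\Psi_2\Psi_3].
  \end{equation}

  Next, the invariance of the form gives
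  \[
    \sum_{y_i\in\h}\tr_{\g_\zeta}(A^r\ad_{y_i}A^s\ad_{y^i})
    =-\sum_{\substack{y_i\in\h,\ y_j\in\g_\zeta\\ k}}
    C(y_i,A^sy_j,(-A)^ry_k)\,C(y^i,y^j,y^k).
  \]
  The derivative of $A^N$ in the direction $y$ is
  $\sum_{r+s=N-1}A^r\ad_yA^s$, and
  \[
    \sum_{r+s=N-1}z_2^s(-z_3)^r=\frac{z_2^N-(-z_3)^N}{z_2+z_3}.
  \]
  If $\zeta_1=1$, then $\psi_{\zeta_2}(-z_3)=-\Psi_3$. It follows that
  \begin{equation}\label{equ:lap}
    \Delta W=-\frac12\Theta\left[\delta_1\frac{\Psi_2+\Psi_3}{z_2+z_3}\right].
  \end{equation}

  Add \eqref{equ:grad} and \eqref{equ:lap}, and average over cyclic
  permutations. We obtain $\Delta\Omega_g=\frac16\Theta[S]\,\Omega_g$, where
  \[
    S=\sum_{\text{cyclic}}
    \left(\Psi_2\Psi_3+\delta_1\frac{\Psi_2+\Psi_3}{z_1}\right)
  \]
  in the integral domain $\C[[z_1,z_2,z_3]]/(z_1+z_2+z_3)$. In its field of
  fractions put
  $\phi_\nu=\Psi_\nu+\delta_\nu/z_\nu=\frac12\coth((z_\nu+i\vartheta_\nu)/2)$.
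  Then
  \[
    S=\sum_{\text{cyclic}}\phi_2\phi_3
    -\sum_{\text{cyclic}}\frac{\delta_2\delta_3}{z_2z_3}.
  \]
  If two of the $\zeta_\nu$ equal $1$, so does the third. Hence the last sum is
  either $0$ or $(z_1+z_2+z_3)/(z_1z_2z_3)=0$. The three arguments of $\coth$
  add up to an element of $\pi i\mathbb Z$. By the addition theorem, the first
  sum is $-\frac14$.
\end{proof}

\begin{rmk}
  The proof consists of contractions of the bracket, the form and the
  projections onto the $\g_\zeta$. In other words, it is a calculation with
  edge-coloured Jacobi diagrams modulo the AS and IHX relations. It therefore
  holds for Lie superalgebras over a supercommutative $\C$-algebra, with the
  supertrace in place of the trace. If the Jacobi identity is not assumed, the
  two sides of the theorem differ by a sum of contractions, each of which has
  the Jacobiator as a factor.
\end{rmk}

\section{Rozansky-Witten classes of twisted sectors}

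\subsection{Primitive symplectic orbifolds}

\begin{defn}
  A \emph{primitive symplectic orbifold} is a compact connected effective
  K\"ahler orbifold $X$ such that $\HH^0(X,\Omega^2_X)$ is spanned by a
  symplectic form $\sigma$. We call $X$ \emph{non-flat} if its orbifold Chern
  class $c_2(X)\in\HH^4(X,\R)$ is not zero.
\end{defn}

Irreducible symplectic K\"ahler manifolds are non-flat examples. So are their
quotients by finite groups of symplectic automorphisms. From now on $X$ is
non-flat and of dimension $2n$. We put $H=\HH^2(X,\R)$ and $b=b_2(X)$. We use
the following standard facts, see~\cite{Fujiki,Campana,Menet,BL}
and~\cite{BS}.

\begin{enumerate}
\item Every K\"ahler class contains a Ricci-flat metric, and this metric is
  hyperk\"ahler.
\item The Beauville-Bogomolov form $q$ on $H$ has signature $(3,b-3)$. The
  functions $\int_Xa^{2n}$ and $\int_Xc_2(X)a^{2n-2}$ are positive multiples of
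  $q(a)^n$ and $q(a)^{n-1}$.
\item Small deformations of the orbifold $X$ are unobstructed, K\"ahler and
  differentiably trivial. Their periods fill an open subset of the quadric
  $q=0$ in $\PP(H\otimes\C)$.
\end{enumerate}

Being a K\"ahler class is an open condition in families. So by (1) and (3)
there is a non-empty open set $\mathcal U$ of positive three-spaces in $H$,
each spanned by the three K\"ahler classes of a hyperk\"ahler metric on a small
deformation of $X$.

\begin{defn}
  Following~\cite{BN}, the \emph{characteristic value} is the positive multiple
  $\lambda$ of $q$ determined by
  \begin{equation}\label{equ:lambda}
    \lambda(a)=\frac{12\int_Xa^{2n}}{(2n-1)\int_Xc_2(X)a^{2n-2}}
    \qquad(q(a)\ne0).
  \end{equation}
  For an orbifold line bundle $L$ we set $\lambda(L)=\lambda(c_1(L))$.
\end{defn}

We apply the first section to $(H,\lambda)$.

\subsection{The cohomology of a sector}

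A \emph{sector} $F$ is a connected component of the inertia orbifold of $X$.
If $U/G$ is a chart of $X$ and $g\in G$, then the fixed locus $U^g$ modulo the
centralizer of $g$ is a chart of the inertia orbifold. The sector with $g=1$ is
$X$ itself. Integrals over $F$ are orbifold integrals, so in each chart one
divides by the order of the centralizer.

Let $E$ be the pull-back of the tangent bundle of $X$ to $F$. It splits into
eigenbundles $E_\zeta$ of $g$, and $E_1$ is the tangent bundle of $F$. The form
$\sigma$ puts $E_\zeta$ and $E_{\bar\zeta}$ in duality. In particular $F$ has
even dimension $2m_F$, and
\[
  d_F=\prod_{\zeta\ne1}(1-\zeta)^{\rk E_\zeta}
\]
is a positive real number. A hyperk\"ahler metric on $X$ induces one on $F$,
because $g$ preserves the metric and the three complex structures.

\begin{defn}
  Let $M_F=\HH^{\mathrm{even}}(F,\C)$. For $a\in H$ let $e_a$ be the cup
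  product with $a|_F$, and let $h$ act on $\HH^{2j}(F,\C)$ by $2j-2m_F$. Let
  $y\mapsto y^\vee$ act on $\HH^{2j}(F,\C)$ by $(-1)^j$, and set
  \[
    B(y,y')=\int_F\bar y^\vee y'.
  \]
\end{defn}

\begin{prop}\label{prop:module}
  These operators extend to an action of $\so(\tilde H)$, and $(M_F,B)$ is a
  polarized module.
\end{prop}

\begin{proof}
  Let $\Pi\in\mathcal U$. The Lefschetz operators of the three K\"ahler forms
  on $F$ and their adjoints commute with the Laplacian. They define a
  representation of $\so(4,1)=\so(\tilde\Pi)$, and the Weil operators of the
  three complex structures come from $\so(\Pi)$, see~\cite{Ver90,LL}. These
  are local identities, so they hold on orbifolds. Lemma~\ref{lem:extend} gives
  the action of $\so(\tilde H)$.

  The form $B$ is Hermitian and non-degenerate, and $e_a$ and $h$ are
  skew-adjoint. So is $\Lambda_a$, because the third member of an
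  $\mathfrak{sl}_2$-triple is unique. Let $\omega$ be a K\"ahler class and
  $\xi$ as in the definition of a polarized module. Then $\xi$ is primitive of
  degree $2j$, where $j=m_F-k$. It has type $(j,j)$, since it is killed by
  $\so(H)$. The Hodge-Riemann relations give
  $(-1)^j\int_F\bar\xi\,\xi\,\omega^{2k}>0$.
\end{proof}

\subsection{The class $u_F$}

For a vector bundle $V$ write $s_k(V)=k!\,\ch_k(V)$.

\begin{defn}
  We set
  \[
    u_F=\exp\Bigl(-\sum_\zeta\sum_{k\ge1}b_{\zeta,k}\,s_k(E_\zeta)\Bigr)\in M_F.
  \]
\end{defn}

By \eqref{equ:conj} we have $\bar u_F^\vee=u_F$. For the untwisted sector,
$u_X=\sqrt{\td(X)}=1+c_2(X)/24+\cdots$. When $F=X$ is a manifold, the next
proposition is known. Its form for a single symplectic structure is the
starting point of Jiang~\cite{Jiang}. Its formulation with $\so(v^\perp)$
belongs to the work of Taelman~\cite{Taelman}, Beckmann~\cite{Beckmann} and
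Markman~\cite{Markman} on extended Mukai vectors. What matters here is that
one vector $v$ serves for all sectors.

\begin{prop}\label{prop:invariant}
  For every sector $F$ and every $a\in H$ we have $\Lambda_au_F=e_au_F$. Thus
  $u_F$ is invariant under $\so(v^\perp)$.
\end{prop}

\begin{proof}
  We begin with the identity
  \begin{equation}\label{equ:ctwo}
    \Lambda_a(c_2(X)/24)=a\qquad\text{in }M_X.
  \end{equation}
  By linearity we may assume that $a$ is a K\"ahler class for one of the
  metrics above. Let $c_2(X)/24=\kappa a^2+a\pi_2+\pi_4$ be the Lefschetz
  decomposition. (For $n=1$ only the first term occurs.) Differentiating the
  relations in (2) shows that the primitive part of $H$ is $a^\perp$ and that
  $\int_Xc_2(X)a^{2n-3}c=0$ for $c\in a^\perp$. Hence $\pi_2=0$. By
  \eqref{equ:lambda}, $\kappa^{-1}=2(2n-1)\lambda(a)$. Since
  $\Lambda_a(a^2)=2(2n-1)\lambda(a)a$, we get \eqref{equ:ctwo}.

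  Now fix a hyperk\"ahler metric on $X$ with K\"ahler class $\omega$. Its
  curvature, multiplied by $i/2\pi$, is a $\bar\partial$-closed $(0,1)$-form
  with values in $\operatorname{Hom}(\Sym^2\mathcal T_X,\mathcal T_X)$. We use
  two results of Kapranov~\cite{Kapranov}. After lowering an index with
  $\sigma$, this form is totally symmetric. Viewed as a bracket on
  $\mathcal T_X$ placed in odd degree, its Jacobiator is $\bar\partial$-exact.
  Both follow from the Bianchi identities, and the primitive of the Jacobiator
  is the covariant derivative of the curvature. So they hold on orbifolds and
  survive pull-back to $F$.

  Let $\g$ be the bundle $E$, placed in odd degree and tensored with the
  algebra of $(0,*)$-forms on $F$. It carries this bracket, the invariant
  supersymmetric form $\sigma$ and the automorphism $g$. The objects of the
  previous section become the following.
  \begin{itemize}
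  \item Functions on $\h$ are differential forms on $F$.
  \item The operator $\ad_x$ is $i/2\pi$ times the curvature of $E$, and the
    supertrace is minus the trace. So $\Omega_g$ represents $u_F$.
  \item The Laplacian $\Delta$ is the contraction with the bivector
    $(\sigma|_F)^{-1}$, up to a universal constant.
  \item The constant $\Theta$ is the pull-back of a $\bar\partial$-closed
    $(0,2)$-form on $X$ which does not depend on $F$. Its class is a multiple
    of $\bar\sigma$.
  \end{itemize}
  All tensors involved are $\bar\partial$-closed. Therefore any contraction
  containing the Jacobiator is $\bar\partial$-exact. By the remark after
  theorem~\ref{thm:omega}, that theorem holds in the Dolbeault cohomology
  of $F$.

  For $a$ in the complex span of the three K\"ahler forms, $\Lambda_a$ is
  $\lambda(\omega)$ times the contraction with the metric dual of $a|_F$. The
  metric dual of $\bar\sigma|_F$ is a non-zero multiple of $(\sigma|_F)^{-1}$.
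  The factor does not depend on $F$, as one sees on a single quaternionic line.
  Hence
  \[
    \Lambda_{\bar\sigma}u_F=c\,e_{\bar\sigma}u_F
  \]
  with a constant $c$ independent of $F$. Take $F=X$ and look at degree two.
  Then \eqref{equ:ctwo} shows $c=1$.

  The same argument applies to every small deformation of $X$. The class $u_F$
  and the action of $\so(\tilde H)$ do not change under such a deformation. By
  (3), the classes $\bar\sigma$ so obtained span $H\otimes\C$.
\end{proof}

\section{The Euler characteristic of a line bundle}

Let $L$ be an orbifold line bundle on $X$. On a sector $F$, the automorphism
$g$ acts on the pull-back of $L$ by a root of unity $\rho_F(L)$. All
$\rho_F(L)$ equal $1$ if and only if $L$ comes from a line bundle on the
underlying complex space. Let $T_k$ be the $k$-th Chebyshev polynomial of the
first kind.

\begin{thm}\label{thm:main}
  Let $X$ be a non-flat primitive symplectic orbifold. For every sector $F$
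  there is a polynomial $P_F$ of degree $m_F$ such that
  \begin{equation}\label{equ:hrr}
    \chi(L)=\sum_F\rho_F(L)\,P_F\bigl(1+\lambda(L)/2\bigr)
  \end{equation}
  for all orbifold line bundles $L$. It has the following two descriptions.
  \begin{enumerate}
  \item[(a)] For all $\lambda\in\C$,
    \[
      P_F(1+\lambda/2)=\frac1{d_F}\int_F\exp\Bigl(-2\sum_\zeta\sum_{k\ge1}
      b_{\zeta,k}\,s_k(E_\zeta)\,T_k\bigl(\sqrt{\lambda/4+1}\bigr)\Bigr).
    \]
  \item[(b)] With the Gegenbauer polynomials $G_k$ of parameter $b_2(X)/2$,
    \[
      P_F=\sum_{k=0}^{m_F}\beta_{F,k}\,G_k,\qquad
      \beta_{F,k}\ge0,\quad\beta_{F,m_F}>0.
    \]
  \end{enumerate}
  If $g^2=1$ on $F$, then $\beta_{F,k}=0$ unless $k\equiv m_F\pmod2$.
\end{thm}

\begin{proof}
  Kawasaki's Riemann-Roch theorem~\cite{Kawasaki} states that
  \[
    \chi(L)=\sum_F\rho_F(L)\int_Fe^{c_1(L)}\,\td(F)
    \prod_{\zeta\ne1}\prod_x\frac1{1-\zeta^{-1}e^{-x}},
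  \]
  where $x$ runs through the Chern roots of $E_\zeta$. We have
  \[
    \frac x{1-e^{-x}}=e^{x/2}e^{-2f_1(x)},\qquad
    \frac1{1-\zeta^{-1}e^{-x}}=\frac{e^{x/2}e^{-2f_\zeta(x)}}{1-\zeta^{-1}},
  \]
  and $c_1(E)=0$. So, with $a=c_1(L)$ and $u=u_F$, the integral over $F$ equals
  \[
    \frac1{d_F}\int_Fu^2e^a=\frac1{d_F}B(u,\exp(e_a)u).
  \]

  Let $u_k$ be the $V_k$-isotypic component of $u$. Define
  $\beta_{F,k}=B(u_k,u_k)/d_F$ and $P_F=\sum\beta_{F,k}G_k$. By
  propositions~\ref{prop:spherical}, \ref{prop:module} and~\ref{prop:invariant}
  we have $\beta_{F,k}\ge0$ and
  \begin{equation}\label{equ:coefficient}
    B(u,\gamma u)=d_F\,P_F(-(v,\gamma v))\qquad(\gamma\in\Gamma).
  \end{equation}
  Taking $\gamma=\exp(e_a)$ and using \eqref{equ:cos} gives \eqref{equ:hrr}.
  The lowest weight of $M_F$ is $-2m_F$, so $u_k=0$ for $k>m_F$. The component
  of $u$ of that weight is $1$, so $u_{m_F}\ne0$. This proves (b).

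  For (a), let $u(\mu)$ be obtained from $u$ by multiplying its component in
  $\HH^{2j}(F,\C)$ by $\mu^j$. Taking $\gamma=\mu^{-h}$ in
  \eqref{equ:coefficient} gives
  \begin{equation}\label{equ:mu}
    \int_Fu(\mu)\,u(\mu^{-1})=d_F\,P_F\left(\frac{\mu^2+\mu^{-2}}2\right).
  \end{equation}
  Choose $\mu$ with $(\mu+\mu^{-1})/2=\sqrt{\lambda/4+1}$. Then
  $(\mu^2+\mu^{-2})/2=1+\lambda/2$ and
  $\mu^k+\mu^{-k}=2T_k(\sqrt{\lambda/4+1})$, which proves (a).

  If $g^2=1$, then $u$ lives in degrees divisible by four. Replacing $\mu$ by
  $i\mu$ in \eqref{equ:mu} then shows $P_F(-x)=(-1)^{m_F}P_F(x)$.
\end{proof}

For a manifold there is only the sector $F=X$, and part (a) is the formula
of~\cite{BN,Nieper}. We then write $\RR=P_X$ and $\beta_k=\beta_{X,k}$.

\begin{cor}\label{cor:manifold}
  For a line bundle $L$ on an irreducible symplectic K\"ahler manifold of
  dimension $2n$,
  \[
    \chi(L)=\sum_{0\le i\le n/2}\beta_{n-2i}\,G_{n-2i}\bigl(1+\lambda(L)/2\bigr),
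    \qquad\beta_k\ge0,\quad\sum_k\beta_k=n+1.
  \]
\end{cor}

\begin{proof}
  Apply the theorem, and use $G_k(1)=1$ and $\chi(\OX)=n+1$.
\end{proof}

\begin{rmk}
  Jiang~\cite{Jiang} proved that $\RR$ is a non-negative combination of the
  Chebyshev polynomials of the second kind $C_k^{(1)}$. The corollary contains
  this, since for $\nu\ge1$ each $C_k^{(\nu)}$ is such a combination.
\end{rmk}

\begin{cor}\label{cor:positive}
  Let $X$ be a non-flat primitive symplectic orbifold of dimension $2n$.
  \begin{enumerate}
  \item On line bundles of the underlying complex space, $\chi(L)$ is a
    polynomial of degree $n$ in $\lambda(L)$ with $n+1$ positive coefficients.
  \item If an orbifold line bundle satisfies $-4\le\lambda(L)\le0$, then
    $|\chi(L)|\le\chi(\OX)$.
  \end{enumerate}
\end{cor}

\begin{proof}
  The zeros of $G_k(1+\lambda/2)$ are real and negative, so this polynomial has
  positive coefficients. As $\beta_{X,n}>0$, the first claim follows. The
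  second follows from $|G_k|\le1$ on $[-1,1]$ and
  $\sum_{F,k}\beta_{F,k}=\chi(\OX)$.
\end{proof}

That $\chi(L)$ is a polynomial in $q$ was known for all primitive symplectic
varieties~\cite{BL}. For orbifolds, Beckmann and Song~\cite{BS} have studied
the untwisted term $P_X$. The following example shows that the other terms
change the shape of the polynomial.

\begin{exmp}
  Let $\iota$ be a symplectic involution of a projective K3 surface $S$, and
  let $X=S^{[2]}/\iota$. Then $b=15$. Take the pull-back $N$ to $S$ of an ample
  line bundle on $S/\iota$. It induces a line bundle $L$ on the space
  underlying $X$, with $x=1+\lambda(L)/2=1+N^2/5$. The involution has eight
  fixed points on $S$, so its trace on $\HH^0(S,N)$ is $2$. Counting invariants
  in $\Sym^2\HH^0(S,N)$ gives
  \[
    \chi(L)=\frac{25x^2+10x+13}{16}
    =\frac{25}{17}G_2(x)+\frac58G_1(x)+\frac{123}{136}G_0(x).
  \]
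  The middle term comes from the fixed K3 surface in $S^{[2]}$. This polynomial
  is neither even nor odd, and it has no real zero.
\end{exmp}

\section{Lagrangian projective spaces}

In this section $X$ is an irreducible symplectic K\"ahler manifold of dimension
$2n\ge4$. For Hilbert schemes of points on K3 surfaces~\cite{EGL} and for
generalized Kummer varieties~\cite{BN}, one has respectively
\begin{equation}\label{equ:known}
  \chi(L)=\binom{\frac{n+3}4\lambda(L)+n+1}n,\qquad
  \chi(L)=(n+1)\binom{\frac{n+1}4\lambda(L)+n}n.
\end{equation}
R\'ios Ortiz~\cite{RO} showed that O'Grady's tenfold obeys the first formula
and O'Grady's sixfold the second. It is conjectured that the zeros of $\RR$
always form an arithmetic progression~\cite{Jiang,BS}. The first formula is
known to hold if a line bundle induces a principal polarization on the fibres
of a Lagrangian fibration~\cite{DHMV}. It also holds if $b_2=23$ and $n=2$,
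$n=3$ or $n\ge10$, by work of Fu, Wang and Zheng~\cite{FWZ2,FWZ3,FWZ10}.

We give a criterion which needs no fibration and no assumption on $b_2$. It
uses that the class of a Lagrangian projective space has the same kind of
symmetry as $\sqrt{\td(X)}$, an idea familiar from~\cite{Beckmann,Markman}.

\begin{thm}\label{thm:planes}
  Let $Z_1,\dots,Z_r\subset X$ be pairwise disjoint submanifolds isomorphic to
  $\PP^n$, where $r\ge1$. Suppose there is $w\in H$ with $\lambda(w)=-t^2$,
  $t>0$, such that each $a\in H$ has degree $(w,a)$ on the lines of every
  $Z_i$. Then
  \begin{equation}\label{equ:bessel}
    r\binom{t+\frac{n-1}2}n^2\le(n+1)^2.
  \end{equation}
  If equality holds, then
  \[
    \RR(x)=(n+1)\binom{tx+\frac{n-1}2}n\bigg/\binom{t+\frac{n-1}2}n.
  \]
\end{thm}

\begin{proof}
  Let $p=\sum[Z_i]\in M_X$ and $u=u_X$. Each $Z_i$ is Lagrangian, so its normal
  bundle is its cotangent bundle. Therefore
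  \[
    B(p,p)=(-1)^n\int_Xp^2=r(n+1).
  \]
  For the same reason $u$ restricts to the $\hat A$-class of $Z_i$. By
  Riemann-Roch on $\PP^n$,
  \begin{equation}\label{equ:plane}
    B(p,\exp(e_a)u)=(-1)^nr\binom{(w,a)+\frac{n-1}2}n
    =r\binom{-(w,a)+\frac{n-1}2}n.
  \end{equation}

  We have $hp=0$, and $e_ap=0$ for $a\in H$ orthogonal to $w$. By
  $\mathfrak{sl}_2$-theory $\Lambda_ap=0$ for those of these $a$ which are not
  isotropic, and hence for all of them. These operators generate the stabilizer
  of $w$ in $\so(\tilde H)$.

  The form on $\tilde H$ has signature $(4,b-2)$, and $b\ge4$ because
  $\lambda(w)<0$. So the identity component of the real spin group is
  transitive on vectors of square $-1$. Choose $\gamma$ in it with
  $\gamma(w/t)=v$. Then $p'=\gamma p$ is $\so(v^\perp)$-invariant, and
  $B(p',p')=r(n+1)$. Furthermore
  \[
    -(v,\gamma\exp(e_a)v)=-(w/t,\exp(e_a)v)=-(w,a)/t.
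  \]
  Since $B(p,\exp(e_a)u)=B(p',\gamma\exp(e_a)u)$, formulae
  \eqref{equ:spherical} and \eqref{equ:plane} give
  \begin{equation}\label{equ:mixed}
    \sum_kB(p'_k,u_k)\,G_k(x)=r\binom{tx+\frac{n-1}2}n.
  \end{equation}
  At $x=1$ the left hand side is $B(p',u)$. We have $B(u,u)=n+1$, and $B$ is
  positive definite on the $\so(v^\perp)$-invariants. So \eqref{equ:bessel} is
  the Cauchy-Schwarz inequality for $p'$ and $u$. In the case of equality, $p'$
  is a non-zero multiple of $u$. Then \eqref{equ:mixed} is a non-zero multiple
  of $\RR(x)$, and $\RR(1)=n+1$ fixes the constant.
\end{proof}

\begin{cor}
  Under the assumptions of the theorem the following holds.
  \begin{enumerate}
  \item We have $t\le(n+3)/2$. If $t=(n+3)/2$, then the first formula in
    \eqref{equ:known} holds on $X$.
  \item If $t\ge(n+1)/2$, then $r\le(n+1)^2$. If moreover $r=(n+1)^2$, then the
    second formula in \eqref{equ:known} holds on $X$.
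  \end{enumerate}
\end{cor}

\begin{proof}
  The binomial coefficient in \eqref{equ:bessel} increases for $t\ge(n-1)/2$.
  It equals $1$ at $t=(n+1)/2$, and $n+1$ at $t=(n+3)/2$.
\end{proof}

\begin{exmp}
  Both bounds are attained. The $n$-th symmetric power of a $(-2)$-curve on a
  K3 surface $S$ is a $\PP^n$ in $S^{[n]}$. Its lines have Beauville-Bogomolov
  square $-(n+3)/2$, see Hassett and Tschinkel~\cite{HT}. As
  $\lambda=2q/(n+3)$, we get $t=(n+3)/2$.

  Next consider the $n$-th generalized Kummer variety of a product $C\times C'$
  of elliptic curves. For each of the $(n+1)^2$ points $y\in C'$ with
  $(n+1)y=0$, the divisors on $C\times\{y\}$ of degree $n+1$ with sum zero form
  a $\PP^n$. These spaces are disjoint. Their lines have the same class, of
  square $-(n+1)/2$. As $\lambda=2q/(n+1)$, we get $t=(n+1)/2$.
\end{exmp}

\section{Characteristic numbers}

Let $X$ be an irreducible symplectic K\"ahler manifold of dimension $2n$. By
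theorem~\ref{thm:main}(a), the coefficients of $\RR$ are Chern numbers. By
orthogonality, corollary~\ref{cor:manifold} therefore amounts to the linear
inequalities
\[
  \int_{-1}^1\RR(x)\,G_{n-2i}(x)\,(1-x^2)^{(b-1)/2}\,dx\ge0
  \qquad(0\le i\le n/2)
\]
between the Chern numbers of $X$. For $i=1$, formula \eqref{equ:gegenbauer}
turns this into
\begin{equation}\label{equ:second}
  -\frac{a_{n-2}}{a_n}\le\frac{n(n-1)}{2(2n+b-2)},
  \qquad\text{where }\RR(x)=\sum a_jx^j.
\end{equation}
This is the inequality behind the bound on $b_2$ of Beckmann-Song~\cite{BS} and
Sawon~\cite{Sawon}.

All the inequalities together bound $\int_X\sqrt{\td(X)}$. By Hitchin and
Sawon~\cite{HS}, this number measures the $\mathrm L^2$-norm of the curvature.
Jiang~\cite{Jiang} proved that it is less than $1$ for $n\ge2$.

\begin{cor}
  For every non-flat primitive symplectic orbifold of dimension $2n$,
  \begin{equation}\label{equ:sqrt}
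    \int_X\sqrt{\td(X)}\le\chi(\OX)\,\frac{(b/2)_n}{(b)_n}.
  \end{equation}
  For a manifold, equality holds if and only if $\RR=(n+1)G_n$. In this case
  and in all others, the right hand side for a manifold is $O(n^{1-b/2})$ for
  fixed $b$, and it is at most
  \[
    \frac1{4^n}\binom{2n+2}n<\frac4{\sqrt{\pi(n+1)}}.
  \]
\end{cor}

\begin{proof}
  Compare the coefficients of $\mu^{2n}$ in \eqref{equ:mu} for $F=X$. By
  \eqref{equ:gegenbauer},
  \[
    \int_X\sqrt{\td(X)}=\beta_{X,n}\frac{(b/2)_n}{(b)_n}.
  \]
  The $\beta_{F,k}$ are non-negative with sum $\chi(\OX)$. This gives
  \eqref{equ:sqrt} and the case of equality. The quotient $(b/2)_n/(b)_n$ does
  not increase with $b$, and for $b=3$ we have
  $(n+1)(3/2)_n/(3)_n=4^{-n}\binom{2n+2}n$. The remaining estimates follow from
  Stirling's formula.
\end{proof}

Comparing \eqref{equ:known} with $G_n$ shows that $\RR=(n+1)G_n$ in the
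following cases.

\medskip
\begin{center}
\begin{tabular}{l|c|c|l|c}
  Type & $n$ & $b_2$ & Zeros of $\RR$ and of $G_n$ & $\int_X\sqrt{\td(X)}$\\
  \hline
  $\mathrm{K3}^{[2]}$ & 2 & 23 & $\pm1/5$ & $25/32$\\
  $\mathrm{Kum}_2$ & 2 & 7 & $\pm1/3$ & $27/32$\\
  $\mathrm{K3}^{[3]}$ & 3 & 23 & $0,\ \pm1/3$ & $9/16$\\
  $\mathrm{OG6}$ & 3 & 8 & $0,\ \pm1/2$ & $2/3$\\
  $\mathrm{OG10}$ & 5 & 24 & $0,\ \pm1/4,\ \pm1/2$ & $4/15$
\end{tabular}
\end{center}
\medskip

In each of them \eqref{equ:second} and \eqref{equ:sqrt} are equalities. The
right hand side of \eqref{equ:second} strictly decreases with $b$. So for these
manifolds theorem~\ref{thm:main}(b) fails for every parameter larger than
$b_2/2$.

Two questions remain open here. The first is whether
corollary~\ref{cor:positive}(1) holds for symplectic varieties with arbitrary
singularities. By pull-back it holds when there is a crepant partial resolution
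by a non-flat orbifold, but beyond that we have no substitute for the sectors.
The second is whether one of the formulae \eqref{equ:known} holds on every
manifold. Theorem~\ref{thm:main}(b) alone cannot decide this, since it also
holds for the orbifold $S^{[2]}/\iota$, whose polynomial has no real zero.

\end{document}
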